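# Empirical risk minimization in matrix multiplication time, without a potential function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Song and Zhang showed that a linear function can be minimized over an affine slice of a product of low-dimensional convex sets in the current matrix multiplication time. We give a short, deterministic proof of their full theorem. Earlier proofs stay near the central path by approximate gradient descent on a soft-max potential. We use a simpler rule: *cancel the large entries of each step's error at once, and the small entries exactly $B$ steps later.* Its analysis is a telescoping sum. The large entries are few and the small ones are known in advance, so the steps are cheap.

## 1. Introduction

Let $K=K_1\times\dots\times K_m\subset\mathbb R^n$, where $K_i\subset\mathbb R^{n_i}$ is convex and has a $\nu_i$-self-concordant barrier $\phi_i$. Put
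$$\phi(x)=\sum_i\phi_i(x_i),\qquad \nu=\sum_i\nu_i,\qquad p=\max_i n_i .$$
We consider a feasible program
$$\mathrm{OPT}=\min\{c^\top x: Ax=b,\ x\in K\},$$
where $A$ has full row rank. Empirical risk minimization takes this form when the $K_i$ are truncated epigraphs of the losses.

We use the model of Lee, Song and Zhang [LSZ]. Real arithmetic, including square roots, has unit cost. We have $p=O(1)$ and $\nu=O(n)$, and each $\nabla\phi_i$ and $\nabla^2\phi_i$ can be evaluated in time $O(1)$. Let $\omega$ and $\alpha$ be the exponent and dual exponent of matrix multiplication.

**Theorem** (cf. [LSZ, Theorems 1.1 and C.3]). *Let the $K_i$ be compact. Suppose we are given $x^\circ=\arg\min\phi$ and numbers $L,R>0$ such that $\|c\|_2\le L$ and $\|x\|_2\le R$ on $K$. For $0<\delta\le1/2$, a deterministic algorithm finds $x\in K$ with*
$$c^\top x\le \mathrm{OPT}+\delta LR,\qquad \|Ax-b\|_1\le3\delta\Big(R\sum_{i,j}|A_{ij}|+\|b\|_1\Big).$$
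*It takes $O(\sqrt\nu\log(\nu/\delta))$ steps and total time*
$$n^{o(1)}\big(n^{\omega}+n^{2.5-\alpha/2}+n^{2+1/6}\big)\log(n/\delta).$$

With the recent bounds $\omega\le9/4$ [OAI] and $\alpha\ge1/2$ [Uzn], the time is $n^{9/4+o(1)}\log(n/\delta)$. The proof does not depend on the values of $\omega$ and $\alpha$.

### Earlier proofs

Cohen, Lee and Song [CLS] obtained this running time for linear programs by randomly sparsifying the steps. Lee, Song and Zhang proved the theorem in expected time, using sketching and $O(\sqrt\nu\log^2 m\log(\nu/\delta))$ steps.

For linear programs, van den Brand gave a deterministic algorithm [B20] and simplified the data structures [B21]. The simplest treatment I know is that of Lee and Vempala [LV], which covers only linear programs. For linear programs, the term $n^{2+1/6}$ has also been improved to $n^{2+1/18}$ [JSWZ].

General barriers are treated further in [DLY] and [LPTWY]. Recently Jiang, Li, Sidford and Zhang [JLSZ, Theorem 1.2] matched the running time of [LSZ] deterministically, in an equivalent formulation of the problem.

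These interior point methods all measure centrality by a potential such as $\sum_i\exp(\lambda\gamma_i)$ or $\sum_i\cosh(\lambda\gamma_i)$, where $\gamma_i$ is the error in block $i$. One must show that the potential stays small under steps along an inexact gradient. One must also make that dense gradient cheap to use, by sampling, sketching or lazily approximating it.

### What is new

The contribution is the proof. It has two new ingredients.

1. **Delayed correction** (Rule 1). This removes the potential, its gradient, and the machinery for approximating that gradient. The identity (3) replaces the potential analysis.
2. **Cholesky coordinates** (Lemma 1). In these coordinates, the change of local norm is one more additive error. General barriers then need only one short lemma more than linear programs do.

As a by-product, the step count loses its extra logarithmic factors.

The other ingredients are known ideas, and we prove them in the form needed. Lazy low-rank updates go back to Karmarkar [Kar] and Vaidya [Vai]. Rule 2 is a variant of the dyadic schedules in [DLY, LV]. The balance of costs follows [CLS], and the starting point and stopping test follow [LSZ]. Viewing centering as a game against additive errors is due to Lee and Sidford [LS]. Rule 1 is similar in spirit to error feedback in sparsified gradient descent [SCJ].

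## 2. Notation and textbook facts

Unmarked norms are Euclidean or spectral. A subscript $i$ denotes a block, and $\|w\|_{\max}=\max_i\|w_i\|$. Write
$$\nabla^2\phi(x)=F(x)F(x)^\top$$
for the Cholesky factorization. The matrix $F(x)$ is block diagonal, and its blocks $F_i(x_i)$ are lower triangular with positive diagonal. The local norm is $\|u\|_x=\|F(x)^\top u\|$, and likewise within a block.

By the definition of the barrier parameter, $\|F(x)^{-1}\nabla\phi(x)\|\le\sqrt\nu$. As usual $\nu_i\ge1$, so $m\le\nu$.

We use three standard properties of a self-concordant barrier [Nes, Theorems 4.1.5–4.1.7 and 4.2.4]. Let $x\in\operatorname{int}K_i$ and $\sigma=\|y-x\|_x$.

* **(S1)** If $\sigma<1$, then $y\in\operatorname{int}K_i$ and $(1-\sigma)^2\nabla^2\phi_i(x)\preceq\nabla^2\phi_i(y)\preceq(1-\sigma)^{-2}\nabla^2\phi_i(x)$.
* **(S2)** If $y\in\operatorname{int}K_i$, then $\langle\nabla\phi_i(y)-\nabla\phi_i(x),y-x\rangle\ge\sigma^2/(1+\sigma)\ge\sigma-1$.
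* **(S3)** If $y\in K_i$, then $\langle\nabla\phi_i(x),y-x\rangle\le\nu_i$.

We also use the basic facts about fast matrix multiplication [BCS, LR].

* **(M)** Multiplying or inverting $v\times v$ matrices takes $v^{\omega+o(1)}$ operations. For fixed $a\le\alpha$, a matrix product with dimensions $u,u,u^a$, in any order, has a bilinear algorithm with $u^{2+o(1)}$ operations. Bilinear algorithms remain valid when the entries are square blocks.

Nothing else is quoted. Until the final proof, the $K_i$ need only be closed, with positive definite barrier Hessians.

## 3. One step

**Lemma 1.** *Let $x\in\operatorname{int}K_i$ and $\sigma=\|y-x\|_x\le1/2$. Then $T=F_i(x)^{-1}F_i(y)$ satisfies $\|T^{\pm1}-I\|\le3\sqrt p\,\sigma$.*

*Proof.* By (S1), the singular values of $T$ lie in $[1-\sigma,(1-\sigma)^{-1}]$. The singular value decomposition therefore gives
$$\|T-T^{-\top}\|\le(1-\sigma)^{-1}-(1-\sigma)\le3\sigma.$$
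Now $T$ is lower triangular with positive diagonal, $T^{-\top}$ is upper triangular, and $|z-1|\le|z-1/z|$ for $z>0$. So each entry of $T-I$ is at most the corresponding entry of $T-T^{-\top}$ in absolute value. Hence
$$\|T-I\|\le\|T-T^{-\top}\|_{\rm Frob}\le3\sqrt p\,\sigma.$$
The same argument applies to $T^{-1}$. ∎

Fix
$$\varepsilon=0.03,\qquad \eta=\frac{\varepsilon}{6\sqrt p},\qquad \kappa=\frac{\eta}{100\sqrt\nu}.$$
A *state* is a triple $(x,s,t)$ with $x\in\operatorname{int}K$, $Ax=b$, $t>0$ and $s-tc\in\operatorname{im}A^\top$. Its *residual* is
$$w=F(x)^{-1}\big(s+\nabla\phi(x)\big).$$
The states with $w=0$ form the central path.

For $H\succ0$, let
$$P(H)=H^{-1}-H^{-1}A^\top(AH^{-1}A^\top)^{-1}AH^{-1}.$$
Then $d=P(H)r$ is the unique solution of
$$Ad=0,\qquad r-Hd\in\operatorname{im}A^\top. \tag{1}$$

A step takes a desired change $g$ of the residual and an approximation $M$ of $F(x)$. It sets
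$$d=P(MM^\top)Mg,\qquad x'=x+d,\qquad s'=(1+\kappa)s+Mg-MM^\top d,\qquad t'=(1+\kappa)t. \tag{2}$$

**Lemma 2.** *Suppose that*
$$\|w\|_{\max}\le2\eta,\qquad \|g\|\le\eta,\qquad \|F(x)^{-1}M-I\|\le\varepsilon.$$
*Then $\|d\|_x\le2\eta$, the triple $(x',s',t')$ is a state, and its residual satisfies $\|w'-w-g\|\le\eta/2$.*

*Proof.* Put $F=F(x)$, $E=F^{-1}M$ and $v=F^\top d$. By (1), $d$ is orthogonal to $Mg-MM^\top d$. Thus $\|M^\top d\|^2=\langle M^\top d,g\rangle$, and $\|M^\top d\|\le\eta$. Since $M^\top d=E^\top v$, we get $\|d\|_x=\|v\|\le2\eta$. By (S1) and (1), the new triple is a state.

For $0\le\tau\le1$, let $T_\tau=F^{-1}F(x+\tau d)$. By Lemma 1, block $i$ of $T_\tau^{\pm1}-I$ has norm at most $3\sqrt p\,\|v_i\|\le\varepsilon$. Writing $\nabla\phi(x')-\nabla\phi(x)$ as an integral of the Hessian gives
$$T_1w'=w+g+f,\qquad f=\kappa F^{-1}s+(E-I)g+\int_0^1(T_\tau T_\tau^\top-EE^\top)v\,d\tau .$$
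Here $\|F^{-1}s\|\le\|w\|+\sqrt\nu\le2\sqrt\nu$. Both $T_\tau T_\tau^\top$ and $EE^\top$ are within $2\varepsilon+\varepsilon^2$ of $I$. Therefore
$$\|f\|\le(0.02+0.03+0.25)\eta=0.3\eta.$$
Finally,
$$w'-w-g=(T_1^{-1}-I)w+(T_1^{-1}-I)g+T_1^{-1}f .$$
Estimating block by block, the first term has norm at most $3\sqrt p\,\|v\|\,\|w\|_{\max}\le0.06\eta$. The other two have norms at most $0.03\eta$ and $0.31\eta$. The sum is less than $\eta/2$. ∎

## 4. The algorithm

Let $a=\min\{\alpha,2/3\}$, and assume $n\ge2$. Let $B$ and $N=2^\lambda$ be the least powers of two with $B\ge n^{a/2}$ and $N\ge\sqrt n$. Then $B$ divides $N$.

Start from a state with $\|w^0\|\le\eta/2$. For $k=0,1,2,\dots$, apply (2) with $g^k$ and $M^k$ chosen by the following two rules. Superscripts denote time.

**Rule 1 (delay the small errors).** The newest error is
$$e^k=w^k-w^{k-1}-g^{k-1},\qquad\text{with } e^0=w^0 \text{ and } e^j=0 \text{ for } j<0.$$
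Split it as $e^k=e^k_{\rm big}+e^k_{\rm small}$, where $e^k_{\rm big}$ consists of the blocks of norm greater than $\eta/B$. Set
$$\boxed{\,g^k=-e^k_{\rm big}-e^{k-B}_{\rm small}\,}$$

**Rule 2 (refresh the blocks that moved).** Let
$$\ell_i(j,k)=\sum_{j\le q<k}\|d_i^q\|_{x_i^q}$$
be the distance travelled by block $i$ between times $j$ and $k$. If $N\mid k$, refresh every block: $M^k=F(x^k)$. Otherwise let $h$ be the largest power of two dividing $k$, put $k^-=k-h$, and set
$$M_i^k=\begin{cases}F_i(x_i^k)&\text{if }\ell_i(k^-,k)>\eta/\lambda\quad\text{(a refresh)},\\ M_i^{k^-}&\text{otherwise.}\end{cases}$$

**Lemma 3.** *The hypotheses of Lemma 2 hold at every step.*

*Proof.* Suppose they hold before step $k$. Then $\|e^j\|\le\eta/2$ for all $j\le k$, so $\|g^k\|\le\eta$. Telescoping gives
$$w^k=\sum_{j=0}^{k}e^j+\sum_{j=0}^{k-1}g^j=e^k+\sum_{j=k-B}^{k-1}e^j_{\rm small}. \tag{3}$$
Hence $\|w^k\|_{\max}\le\eta/2+B\cdot\eta/B\le2\eta$.

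For the third hypothesis, fix $i$. Follow the chain $k\to k^-\to(k^-)^-\to\cdots$ until it first reaches a time $j$ at which block $i$ was refreshed. Each link clears one of the lowest $\lambda$ binary digits, so there are at most $\lambda$ links. The block travels at most $\eta/\lambda$ along each. Thus $M_i^k=F_i(x_i^j)$ with $\ell_i(j,k)\le\eta$.

The matrix $F_i(x_i^k)^{-1}M_i^k$ is a product of the factors $F_i(x_i^{q+1})^{-1}F_i(x_i^q)$ for $j\le q<k$. By Lemma 1, its distance from $I$ is at most
$$\prod_{j\le q<k}\big(1+3\sqrt p\,\|d_i^q\|_{x_i^q}\big)-1\le\exp(3\sqrt p\,\eta)-1\le\varepsilon. \qquad∎$$

## 5. The cost

**Lemma 4.** *The first $k_*$ steps can be computed in time $n^{o(1)}(n^\omega+k_*\Gamma)$, where $\Gamma=n^{\omega-1/2}+n^{2-a/2}$.*

*Proof.* We suppress factors $n^{o(1)}$ in running times. Apart from finding $d^k$, a step takes time $O(n)$, provided we store the prefix sums $\ell_i(0,k)$. Write $P_k=P(M^k(M^k)^\top)$. Call the multiples of $B$ *checkpoints*.

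**Sparsity.** Since $\|e^k\|\le\eta/2$, the vector $e^k_{\rm big}$ has at most $B^2$ nonzero blocks.

By Lemma 2 and the triangle inequality, the vector $(\ell_i(k^-,k))_i$ has norm at most $2\eta h$. So $M^k$ and $M^{k^-}$ differ in at most $4\lambda^2h^2$ blocks.

Let $k_0\le k$ be the latest checkpoint. The chain from $k$ reaches $k_0$ through links whose lengths are distinct powers of two below $B$. So $M^k$ and $M^{k_0}$ differ in $O(\lambda^2B^2)$ blocks.

**The Woodbury identity.** Let $P=P(H)$ and $P'=P(H+\Delta)$, where $\Delta$ is supported on $S\times S$ for a set $S$ of coordinates. By (1),
$$P'=P-P\Delta P'.$$
Hence $(I+P\Delta)(I-P'\Delta)=I$, and the $S\times S$ block of this equation shows that $I+P_{SS}\Delta_{SS}$ is invertible. Solving for the rows $P'_{S*}$ and substituting gives
$$P'=P-P_{*S}\Delta_{SS}(I+P_{SS}\Delta_{SS})^{-1}P_{S*}. \tag{4}$$

The computation has three parts.

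**(a) At each checkpoint $k$, compute and store $P_k$.** If $N\mid k$, use the definition. This costs $n^\omega$ initially, and $n^\omega/N\le\Gamma$ per step thereafter.

Otherwise $k^-=k-h$ is a checkpoint and $n^a\le h^2\le n$. Obtain $P_k$ from $P_{k^-}$ by (4), with $|S|=O(\lambda^2h^2)$. The inversion costs $h^{2\omega}$. The multiplications reduce to $O(\lambda^2)$ products of an $n\times h^2$ matrix by an $h^2\times n$ matrix.

Choose real $u,v\ge1$ with $n=uv$ and $h^2=u^av$. Cut the matrices into $v\times v$ blocks, rounding sizes up. By (M), each product costs $u^2v^\omega$. A given $h$ occurs at most $k_*/h$ times, so its cost per step is
$$\frac{u^2v^\omega+h^{2\omega}}{h}=u^{2-a/2}v^{\omega-1/2}+(h^2)^{\omega-1/2}\le2\Gamma .$$
There are at most $\lambda=O(\log n)$ values of $h$.

**(b) At each checkpoint $k$, compute the $B$ vectors**
$$P_kM^ke^j_{\rm small},\qquad k-B\le j<k.$$
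These errors are already known, and they are exactly the small errors that the next $B$ steps will cancel. This is one product of an $n\times n$ matrix by an $n\times B$ matrix. By (M) it costs $n^2$, which is $n^2/B\le\Gamma$ per step.

**(c) At each step $k$, compute $d^k$ from the latest checkpoint $k_0$.** We have
$$M^kg^k=-M^{k_0}e^{k-B}_{\rm small}+z,\qquad z=(M^{k_0}-M^k)e^{k-B}_{\rm small}-M^ke^k_{\rm big}.$$
The product of $P_{k_0}$ with the first term is known from (b). The vector $z$ has $O(\lambda^2B^2)=n^{a+o(1)}$ nonzero entries. So $y=P_{k_0}M^kg^k$ costs $n^{1+a}$.

Now apply (4) with $P=P_{k_0}$, $P'=P_k$ and $|S|\le n^{a+o(1)}$:
$$d^k=y-P_{*S}\Delta_{SS}(I+P_{SS}\Delta_{SS})^{-1}y_S .$$
This costs $n^{a\omega}+n^{1+a}$, which is at most $\Gamma$ because $a\le2/3$ and $\omega\ge2$. ∎

## 6. Starting and stopping

**Lemma 5.** *If a state has $\|w\|_{\max}\le1$, then $c^\top x\le c^\top y+4\nu/t$ for every $y\in K$ with $Ay=b$.*

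*Proof.* Put $u=y-x$ and $z=x+u/2\in\operatorname{int}K$. By (S3) and (S2),
$$2\nu_i\ge\langle\nabla\phi_i(z_i),u_i\rangle\ge\langle\nabla\phi_i(x_i),u_i\rangle+\|u_i\|_{x_i}-2 .$$
Since $Au=0$ and $s=F(x)w-\nabla\phi(x)$,
$$t\,c^\top(x-y)=-\langle s,u\rangle\le\sum_i\big(\langle\nabla\phi_i(x_i),u_i\rangle+\|u_i\|_{x_i}\big)\le2\nu+2m\le4\nu. \qquad∎$$

**Proof of the Theorem.** Let $\theta=\min\{\delta,\eta/2\}$. Add a block $\xi\in[0,\infty)$ with barrier $-\log\xi$, and consider
$$\min\Big\{\frac{\theta}{LR}\,c^\top x+\xi\ :\ Ax+\xi(b-Ax^\circ)=b,\ x\in K,\ \xi\ge0\Big\}.$$
This increases $n$, $m$ and $\nu$ by one, and preserves $p$ and full row rank. We run the algorithm on this program.

Start at the point $(x^\circ,1)$, with $t=1$ and $s$ equal to the new cost vector. This is a state. The barrier gradient there is $(0,-1)$, so
$$w^0=\Big(\frac{\theta}{LR}F(x^\circ)^{-1}c,\ 0\Big).$$
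If $\|u\|_{x^\circ}<1$, then $x^\circ\pm u\in K$ by (S1), and hence $\|u\|\le R$. Therefore
$$\|F(x^\circ)^{-1}c\|=\sup\{c^\top u:\|u\|_{x^\circ}<1\}\le LR.$$
Thus $\|w^0\|\le\theta\le\eta/2$, as required.

Stop as soon as $t\ge4(\nu+1)/\theta^2$, and let $(x,\xi)$ be the final point. The number of steps is $k_*=O(\sqrt\nu\log(\nu/\delta))$. By Lemma 4, the time is
$$n^{o(1)}\big(n^\omega+n^{2.5-a/2}\big)\log(n/\delta).$$
This is the claimed bound, since $2.5-a/2=\max\{2.5-\alpha/2,\ 2+1/6\}$.

Let $x^*$ solve the original program. Then $(x^*,0)$ is feasible for the new one, so Lemmas 3 and 5 give
$$\frac{\theta}{LR}\,c^\top(x-x^*)+\xi\le\theta^2 .$$
Since $\xi\ge0$, we get $c^\top x\le\mathrm{OPT}+\delta LR$. Since $|c^\top(x-x^*)|\le2LR$, we also get $\xi\le2\theta+\theta^2\le3\delta$. Finally, $x\in K$ and
$$\|Ax-b\|_1=\xi\,\|Ax^\circ-b\|_1\le3\delta\Big(R\sum_{i,j}|A_{ij}|+\|b\|_1\Big). \qquad∎$$

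**Remark (larger blocks).** Lemmas 1–3 and 5 hold as written for every $p$ and $\nu$, and give $O(\sqrt{p\nu}\log(p\nu/\delta))$ steps. If barrier derivatives cost $\mathrm{poly}(p)$, the bound in Lemma 4 grows by a factor $\mathrm{poly}(p)$. This also proves the polynomial dependence on block size stated in [LSZ, Remark 1.2].

## References

* **[B20]** J. van den Brand. A deterministic linear program solver in current matrix multiplication time. SODA 2020. arXiv:1910.11957.
* **[B21]** J. van den Brand. Unifying matrix data structures: simplifying and speeding up iterative algorithms. SOSA 2021. arXiv:2010.13888.
* **[BCS]** P. Bürgisser, M. Clausen, M. A. Shokrollahi. *Algebraic Complexity Theory*, Chapters 14–16. Springer, 1997.
* **[CLS]** M. B. Cohen, Y. T. Lee, Z. Song. Solving linear programs in the current matrix multiplication time. STOC 2019. arXiv:1810.07896.
* **[DLY]** S. Dong, Y. T. Lee, G. Ye. A nearly-linear time algorithm for linear programs with small treewidth: a multiscale representation of robust central path. STOC 2021. arXiv:2011.05365.
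* **[JLSZ]** S. Jiang, L. Li, A. Sidford, C. Zhang. Two-sparse finite-sum optimization. arXiv:2612.06765, 2026.
* **[JSWZ]** S. Jiang, Z. Song, O. Weinstein, H. Zhang. A faster algorithm for solving general LPs. STOC 2021.
* **[Kar]** N. Karmarkar. A new polynomial-time algorithm for linear programming. *Combinatorica* 4, 1984.
* **[LPTWY]** Y. P. Liu, R. Peng, C. Tang, A. Weng, J. Yang. Adaptive matrix sparsification and applications to empirical risk minimization. arXiv:2512.02003, 2025.
* **[LR]** G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. *Theoretical Computer Science* 23, 1983.
* **[LS]** Y. T. Lee, A. Sidford. Path finding methods for linear programming. FOCS 2014.
* **[LSZ]** Y. T. Lee, Z. Song, Q. Zhang. Solving empirical risk minimization in the current matrix multiplication time. COLT 2019. arXiv:1905.04447.
* **[LV]** Y. T. Lee, S. S. Vempala. Tutorial on the robust interior point method. arXiv:2108.04734, 2021.
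* **[Nes]** Yu. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
* **[OAI]** OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
* **[SCJ]** S. U. Stich, J.-B. Cordonnier, M. Jaggi. Sparsified SGD with memory. NeurIPS 2018.
* **[Uzn]** P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.
* **[Vai]** P. M. Vaidya. Speeding-up linear programming using fast matrix multiplication. FOCS 1989.
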